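\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\ $\square$\par\medskip}

\title{On the Irreducible Components of Commuting Varieties\\
of Nilpotent Matrices of Bounded Jordan Type}
\author{Claude}
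\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a partition $\lambda$ of $n$ with $\ell$ parts, consider the pairs
$(A,B)$ of commuting nilpotent $n\times n$ matrices in which $A$ lies in
the closure of the orbit of Jordan type $\lambda$. Over an algebraically
closed field of any characteristic, we show that they form a variety of
pure dimension $n^2-\ell$, with one component for each partition
$\mu\leq\lambda$ having $\ell$ parts. The case $\lambda=(n)$ is the
irreducibility theorem of Baranovsky, Basili and Premet. We also find the
components when $A$ is confined to an arbitrary closed set of nilpotent
matrices stable under conjugation, and we determine all the points of the
closure of the conormal bundle of every nilpotent orbit of matrices. It
follows that the local Hilbert scheme of $n$ points of the plane curve
$x^m=0$ has pure dimension $n-\lceil n/m\rceil$, and we list its components.
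\end{abstract}

\section{Introduction}
Throughout, $K$ denotes an algebraically closed field of arbitrary
characteristic. The pairs of commuting $n\times n$ matrices over $K$ form
an irreducible variety, by a theorem of T.S. Motzkin and O. Taussky
\cite{MT} and of M. Gerstenhaber \cite{Ge}. We write $\cH(n,K)$ for the
subvariety on which both matrices are nilpotent. Its irreducibility is
closely tied to that of the local Hilbert scheme $\Hilb^n(\cO_P)$ at a
nonsingular point $P$ of a surface, which is due to J. Brian\c{c}on
\cite{Bc} for $\chr K=0$ and to A.A. Iarrobino \cite{Ia} for $\chr K>n$.
From their results V. Baranovsky \cite{Bar} deduced that $\cH(n,K)$ is
irreducible in the same characteristics. R. Basili \cite{Bas}, working
directly with Jordan forms, gave the range $\chr K=0$ or $\chr K\geq n/2$.
A. Premet \cite{Pr} removed the restriction on $K$. He also proved that
the commuting nilpotent pairs of a reductive Lie algebra form an
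equidimensional variety in good characteristic. Another proof for matrices
was given by V. Roman and R.M. Guralnick \cite{RG}.

These theorems say that a commuting nilpotent pair $(A,B)$ can be deformed
until $A$ has a single Jordan block. They do not say which deformations
remain possible when the Jordan type of $A$ is bounded, for instance by an
equation $A^m=0$. Varieties defined by such a bound on the index of
nilpotency already occur in \cite{Bas} (see Remark 1 in Section 4).
Commuting varieties over orbit closures were studied in small rank by
N.V. Ngo \cite{Ng}, and the work on Jordan types of commuting matrices is
surveyed by T. Ko\v{s}ir in \cite{Ko}. On the side of Hilbert schemes,
Y. Luan \cite{Lu} found the components of the Hilbert scheme of the complex
plane curve $x^m=0$, on which the support is free to move. They are among
the Lagrangian subvarieties used by I. Grojnowski \cite{Gj} and
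H. Nakajima \cite{Na}, and they are described there through their general
points.

Here we determine the components for every closed condition on the Jordan
type of $A$. Let $O_\lambda$ be the orbit of the nilpotent matrices of
Jordan type $\lambda$, and let $\ell(\lambda)$ be the number of parts of
$\lambda$. Let $\cH_\lambda$ and $\cH_{\leq\lambda}$ be the subsets of
$\cH(n,K)$ on which $A\in O_\lambda$ and $A\in\overline{O_\lambda}$
respectively. Our main result, Theorem \ref{main}, states that
\emph{$\cH_{\leq\lambda}$ has pure dimension $n^2-\ell(\lambda)$, and its
components are the closures of the $\cH_\mu$ with $\mu\leq\lambda$ and
$\ell(\mu)=\ell(\lambda)$}. Thus $\cH_{\leq\lambda}$ is irreducible exactly
when the parts of $\lambda$ differ by at most $1$; the partition
$\lambda=(n)$ gives back the irreducibility of $\cH(n,K)$. The theorem also
gives the components when $\overline{O_\lambda}$ is replaced by any union
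of orbit closures. The reason is that $\cH_\mu$ always lies in the closure
of $\cH_{\mu^+}$, where $\mu^+$ is the least partition which dominates
$\mu\neq(n)$ and has fewer parts.

The proof allows $B$ to leave the nilpotent cone. Let $\Lambda_\lambda$ be
the closure of the set of all commuting pairs with $A\in O_\lambda$, that
is, of the conormal bundle of $O_\lambda$. The central step is the equality
$$\Lambda_\lambda\cap\cH(n,K)=\cH_{\leq\lambda}.$$
We prove it for pairs with two Jordan blocks in Section 3. In Section 4 we
reduce the general case to that one, by examining the hypersurfaces of
$\Lambda_\lambda$ on which two eigenvalues of $B$ come together. This yields
a description of all the points of $\Lambda_\lambda$ (Theorem
\ref{conormal}). None of the irreducibility theorems quoted above is used.
The equidimensionality is a special feature of matrices: its analogue is
false in every complex simple Lie algebra not of type $A_r$, $B_2$ or $B_3$
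(Remark 2).

Finally we pass to Hilbert and Quot schemes. We obtain the dimension and
the components of the local schemes of the curve $x^m=0$, and we decide
which finite subschemes of this curve are limits of Cartier divisors.

\section{Preliminaries}
All varieties and schemes of parameters are taken with their reduced
structure, and varieties may be reducible. The dimension of a constructible
set is that of its closure. We denote by $\cM(n,K)$ the space of $n\times n$
matrices and by $\cN(n,K)$ its nilpotent cone. A scalar is identified with
the corresponding scalar matrix.

The \emph{type} of a nilpotent matrix is the partition formed by the orders
of its Jordan blocks. For partitions $\lambda,\mu$ we write $|\lambda|$ for
the sum of the parts, and $\lambda\cup\mu$ for the partition made of the
parts of both. Parts equal to $0$ are discarded. The relation
$\mu\leq\lambda$ means that $|\mu|=|\lambda|$ and
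$\mu_1+\cdots+\mu_k\leq\lambda_1+\cdots+\lambda_k$ for all $k$. We need three
classical facts (see \cite{Ge} and \cite[I.1]{Ma}).
\begin{itemize}
\item[(D1)] Let $A$ have type $\mu$ and let $|\mu|=|\lambda|$. Then
$\mu\leq\lambda$ is equivalent to $A\in\overline{O_\lambda}$, and also to
$\rank A^k\leq\sum_i\max\{\lambda_i-k,0\}$ for all $k$. It implies
$\ell(\mu)\geq\ell(\lambda)$.
\item[(D2)] If $\mu\leq\lambda$, one passes from $\mu$ to $\lambda$ by
finitely many steps, each of which replaces two parts $u\geq v\geq 1$ by
$u+1$ and $v-1$.
\item[(D3)] Among the partitions of $n$ with $\ell$ parts there is a least
one. It is the only one whose parts differ by at most $1$.
\end{itemize}

For $\ell(\mu)\geq 2$ we define $\mu^+$ as follows. Remove the last row of
the diagram of $\mu$, and add its boxes one at a time, each to the first of
the rows which are shortest at that moment among the $\ell(\mu)-1$ remaining
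rows. For example $(4,4,2)^+=(5,5)$, $(7,5,3)^+=(8,7)$ and
$(9,3,2)^+=(9,5)$. Clearly $\mu\leq\mu^+$ and $\ell(\mu^+)=\ell(\mu)-1$.

\begin{lemma}\label{plus}
If $\mu\leq\nu$ and $\ell(\nu)<\ell(\mu)$, then $\mu^+\leq\nu$.
\end{lemma}
\pf Put $q=\ell(\mu)-1$. For a partition $\rho$ with $q$ parts and
$0\leq k\leq q$ put $d_\rho(k)=\sum_{i\leq k}(\nu_i-\rho_i)$. At the start of
the construction $\rho=(\mu_1,\ldots,\mu_q)$ and $d_\rho\geq 0$. Suppose that
$d_\rho\geq 0$, that $|\rho|<|\nu|$, and that the next box goes to row $j$.
Then $\rho_j=\cdots=\rho_q$, so $d_\rho$ is concave on $\{j-1,\ldots,q\}$. As
$d_\rho(j-1)\geq 0$ and $d_\rho(q)=|\nu|-|\rho|>0$, we have $d_\rho(k)>0$ for
$j\leq k\leq q$. So the inequality $d_\rho\geq 0$ survives the addition of
the box, and it holds for $\rho=\mu^+$.\epf

Let $\cC_\lambda=\{(A,B): A\in O_\lambda,\ [A,B]=0\}$, so that
$\Lambda_\lambda=\overline{\cC_\lambda}$. A commuting pair $(A,B)$ is called
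\emph{cyclic} if $K[A,B]v=K^n$ for some $v$. The irreducibility and the
dimension count in the next lemma are known, see \cite{Bar} and
\cite[Lemma 2.3]{Bas}.

\begin{lemma}\label{strata}
Let $|\mu|=n$. Then $\cC_\mu$ and $\cH_\mu$ are irreducible, of dimensions
$n^2$ and $n^2-\ell(\mu)$ respectively. The cyclic pairs are dense in
$\cH_\mu$.
\end{lemma}
\pf Fix $A\in O_\mu$. Its centralizer $Z$ is the endomorphism algebra of the
$K[x]$-module $\bigoplus_i K[x]/(x^{\mu_i})$. Hence the quotient of $Z$ by its
radical is $\prod_j\cM(m_j,K)$, where the $m_j$ are the multiplicities of
the distinct parts of $\mu$. The set $\cN_A$ of nilpotent elements of $Z$ is
the inverse image of $\prod_j\cN(m_j,K)$. Since $\cN(m,K)$ is irreducible of
codimension $m$ in $\cM(m,K)$, the set $\cN_A$ is irreducible of codimension
$\sum_j m_j=\ell(\mu)$ in $Z$.

The sets $\cC_\mu$ and $\cH_\mu$ are images of $\GL(n,K)\times Z$ and
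$\GL(n,K)\times\cN_A$, so they are irreducible. They map onto $O_\mu$, which
has dimension $n^2-\dim Z$, with fibres isomorphic to $Z$ and $\cN_A$. This
gives their dimensions. Being cyclic is an open condition, and multiplication
by $x$ and $y$ on
$$K[x,y]/(x^{\mu_1},x^{\mu_2}y,\ldots,x^{\mu_\ell}y^{\ell-1},y^\ell),
\qquad \ell=\ell(\mu),$$
defines a cyclic pair in $\cH_\mu$.\epf

Let $A$ be nilpotent and let $B$ commute with $A$. For $b\in K$ we denote by
$V_b$ the generalized eigenspace $\ker(B-b)^n$, and by $\tau_b(A,B)$ the type
of the restriction of $A$ to $V_b$. The type of $A$ is the union of the
$\tau_b(A,B)$.

\begin{lemma}\label{sum}
Let $\nu^1,\ldots,\nu^s$ be non-empty partitions with $\sum_k|\nu^k|=n$, and
let $b_1,\ldots,b_s\in K$.
\begin{itemize}
\item[i)] If $(A_k,B_k)\in\Lambda_{\nu^k}$ for all $k$, then every conjugate
of $\big(\bigoplus_k A_k,\ \bigoplus_k(B_k+b_k)\big)$ lies in
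$\Lambda_{\nu^1\cup\cdots\cup\nu^s}$.
\item[ii)] If the $b_k$ are distinct, the commuting pairs $(A,B)$ with $A$
nilpotent and $\tau_{b_k}(A,B)=\nu^k$ for all $k$ form an irreducible
constructible set of dimension $n^2-\sum_k\ell(\nu^k)$.
\end{itemize}
\end{lemma}
\pf Consider the morphism which sends $G\in\GL(n,K)$ and the pairs
$(A_k,B_k)$ to the conjugate by $G$ of the pair written in i). It maps
$\GL(n,K)\times\prod_k\cC_{\nu^k}$ into $\cC_{\nu^1\cup\cdots\cup\nu^s}$, and
i) follows by taking closures. If the $b_k$ are distinct, it maps
$\GL(n,K)\times\prod_k\cH_{\nu^k}$ onto the set in ii). A point of a fibre is
a choice of a basis in each $V_{b_k}$, so the fibres have dimension
$\sum_k|\nu^k|^2$. Now ii) follows from Lemma \ref{strata}.\epf

It will be convenient to number the eigenvalues of $B$. Let $|\lambda|=n$ and
$\ell=\ell(\lambda)$. Let $\cU_\lambda$ be the set of triples $(A,B,\beta)$
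in which $A$ is nilpotent, $[A,B]=0$, the coordinates of
$\beta=(\beta_1,\ldots,\beta_\ell)\in K^\ell$ are distinct, and
$\tau_{\beta_i}(A,B)=(\lambda_i)$ for all $i$. Let $\cY_\lambda$ be the
closure of $\cU_\lambda$ in $\cM(n,K)^2\times K^\ell$. The identity
\begin{equation}\label{char}
\det(T-B)=\prod_{i=1}^{\ell}(T-\beta_i)^{\lambda_i}
\end{equation}
holds on $\cU_\lambda$, and therefore on $\cY_\lambda$. For $b\in K$ let
$\lambda(\beta,b)$ be the partition formed by the parts $\lambda_i$ such that
$\beta_i=b$.

\begin{proposition}\label{Y}
\begin{itemize}
\item[i)] $\cY_\lambda$ is irreducible of dimension $n^2$, and its image in
$\cM(n,K)^2$ is $\Lambda_\lambda$. In particular $(A,B,0)\in\cY_\lambda$ if
and only if $(A,B)\in\Lambda_\lambda\cap\cH(n,K)$.
\item[ii)] If $(A,B,\beta)\in\cY_\lambda$, then
$\tau_b(A,B)\leq\lambda(\beta,b)$ for all $b\in K$.
\item[iii)] Every fibre of the projection $\cY_\lambda\to K^\ell$ has
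dimension at most $n^2-\ell$.
\end{itemize}
\end{proposition}
\pf i) The set $\cU_\lambda$ is the image of the product of $\GL(n,K)$, of
$\prod_i\cH_{(\lambda_i)}$ and of a dense open subset of $K^\ell$, so it is
irreducible. Its fibres over this open subset have dimension $n^2-\ell$ by
Lemma \ref{sum}, so it has dimension $n^2$. By (\ref{char}) each $\beta_i$ is
a root of the characteristic polynomial of $B$. Hence
$\cY_\lambda\to\cM(n,K)^2$ is finite, and its image is closed of dimension
$n^2$. This image lies in $\Lambda_\lambda$, which is irreducible of dimension
$n^2$, so the two coincide. The last assertion follows from (\ref{char}).

ii) Let $I$ be the set of indices $i$ for which $\beta_i=b$ at the given
point. Keeping $I$ fixed, we regard
$\Pi=\prod_{j\notin I}(B-\beta_j)^{\lambda_j}$ as a matrix of regular functions
on $\cY_\lambda$. On $\cU_\lambda$ its image is
$\bigoplus_{i\in I}V_{\beta_i}$. So the inequalities
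$$\rank(A^k\Pi)\leq\sum_{i\in I}\max\{\lambda_i-k,0\}$$
hold on $\cU_\lambda$, and hence on $\cY_\lambda$. At the given point,
(\ref{char}) shows that the image of $\Pi$ is $V_b$ and that
$\dim V_b=\sum_{i\in I}\lambda_i$. We conclude by (D1).

iii) For fixed $\beta$ there are finitely many possibilities for the types
$\tau_b(A,B)$. By ii) and (D1) they have at least $\ell$ parts altogether, so
Lemma \ref{sum} ii) gives the bound.\epf

\section{On some deformations of pairs with two Jordan blocks}
This section leads to Proposition \ref{two}, which is the only result of it
needed later. We begin by deforming two Jordan blocks into one. The next
statement is a special case of Premet's theorem \cite{Pr}, and we include a
short proof so as not to depend on that theorem. It is a purity argument, in
the spirit of the dimension bounds of T. Gaffney and R. Lazarsfeld \cite{GL}.

\begin{lemma}\label{one}
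If $a\geq b\geq 1$ and $a+b=n$, then
$\cH_{(a,b)}\subseteq\overline{\cH_{(n)}}$.
\end{lemma}
\pf Let $\cW\subseteq\cM(n,K)^2\times K^2$ be the closure of the set of all
points
\begin{equation}\label{W}
\Big(G\big((A_1+s)\oplus A_2\big)G^{-1},\
G\big((B_1+t)\oplus B_2\big)G^{-1},\ s,\ t\Big)
\end{equation}
with $G\in\GL(n,K)$, $(A_1,B_1)\in\cH_{(a)}$, $(A_2,B_2)\in\cH_{(b)}$ and
$(s,t)\neq(0,0)$. Such a point determines the two summands of $K^n$, so the
fibres of the parametrization have dimension $a^2+b^2$. Thus $\cW$ is
irreducible and
$$\dim\cW=n^2+(a^2-1)+(b^2-1)+2-(a^2+b^2)=n^2.$$
Every point $(A,B,s,t)$ of $\cW$ satisfies
$$[A,B]=0,\qquad \det(T-A)=(T-s)^aT^b,\qquad \det(T-B)=(T-t)^aT^b.$$
So the subset $\cW_0$ defined by $s=t=0$ may be regarded as a subset of
$\cH(n,K)$. The morphism
$(A,B,\beta_1,\beta_2)\mapsto(A,B-\beta_2,0,\beta_1-\beta_2)$ sends
$\cU_{(a,b)}$, and hence $\cY_{(a,b)}$, into $\cW$. By Proposition \ref{Y} i)
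we get $\cH_{(a,b)}\subseteq\cW_0$.

Where $s\neq 0$, the projection onto $\ker(A-s)^a$ along $\ker A^b$ is given
by a fixed polynomial in $A$ with coefficients in $K[s,s^{-1}]$. Where
$t\neq 0$, the projection onto $\ker(B-t)^a$ along $\ker B^b$ is given by a
fixed polynomial in $B$ with coefficients in $K[t,t^{-1}]$. The two
projections agree at the points (\ref{W}) with $st\neq 0$, which are dense.
They therefore define a matrix $E$ of regular functions on
$\cW\setminus\cW_0$, and
\begin{equation}\label{E}
[E,A]=[E,B]=0,\qquad \det(T-E)=(T-1)^aT^b.
\end{equation}

Suppose that the lemma is false. By Lemma \ref{strata} there is then a cyclic
pair $(A_0,B_0)\in\cH_{(a,b)}$ outside $\overline{\cH_{(n)}}$. Choose an affine
open neighbourhood $\cW'$ of $(A_0,B_0,0,0)$ in $\cW$ which does not meet
$\overline{\cH_{(n)}}\times\{0\}$. Then $\cW'\cap\cW_0$ is covered by the
$\cH_\nu$ with $\ell(\nu)\geq 2$, so it has codimension at least $2$ in $\cW'$.
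Its inverse image in the normalization of $\cW'$ also has codimension at
least $2$. Hence $E$ extends to the whole normalization, and the extension
satisfies (\ref{E}).

Evaluating at a point above $(A_0,B_0,0,0)$, we obtain a matrix which commutes
with $A_0$ and $B_0$ and has the two eigenvalues $0$ and $1$. But $(A_0,B_0)$
is cyclic, so a matrix commuting with both is a polynomial in $A_0$ and $B_0$.
Since these are nilpotent, it has only one eigenvalue. This is a
contradiction.\epf

We now lengthen both Jordan blocks by the same amount along a deformation.
This is a counterpart, for commuting pairs, of the cancellation of columns of
H. Kraft and C. Procesi \cite{KP}. The second matrix need not stay nilpotent
in the process.

\begin{proposition}\label{two}
If $\ell(\mu)\leq 2$ and $\mu\leq\lambda$, then
$\cH_\mu\subseteq\Lambda_\lambda$.
\end{proposition}
\pf There is nothing to prove if $\mu=\lambda$. So let $\mu=(a,b)$ and
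$\lambda=(n-c,c)$ with $0\leq c<b$, and put $d=n-2c$. Let $(A,B)\in\cH_\mu$.
Set
$$F_0=K[[x]]^2,\qquad L_0=x^{a-c}K[[x]]\oplus x^{b-c}K[[x]]\subseteq F_0,$$
and identify $K^n$ with $F_0/x^cL_0$ so that $A$ is multiplication by $x$.
Since $F_0$ is free, $B$ lifts to a $K[[x]]$-linear endomorphism $\varphi_0$
of $F_0$. It preserves $x^cL_0$, and hence $L_0$. The endomorphisms induced by
$x$ and $\varphi_0$ on the quotient $F_0/L_0$ of $K^n$ are nilpotent. In a
basis they form a pair $(A',B')\in\cH_{(a-c,b-c)}$ of $d\times d$ matrices.

By Lemma \ref{one} some irreducible curve in $\overline{\cH_{(d)}}$ passes
through $(A',B')$ and meets the open subset $\cH_{(d)}$. Normalize this curve
and complete it at a point above $(A',B')$. We obtain commuting matrices
$A'(\varepsilon),B'(\varepsilon)$ over $R=K[[\varepsilon]]$ which reduce to
$A',B'$ and satisfy $A'(\varepsilon)^d=0\neq A'(\varepsilon)^{d-1}$. Let
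$S=K[[\varepsilon,x]]$, and let $Q$ be the $S$-module $R^d$ on which $x$ acts as
$A'(\varepsilon)$. Thus $Q/\varepsilon Q=F_0/L_0$.

Let $F=S^2$, so that $F/\varepsilon F=F_0$. The map $F_0\to F_0/L_0$ lifts to an
$S$-linear map $\pi:F\to Q$, which is onto by Nakayama's lemma. Let
$L=\ker\pi$. By right exactness of reduction modulo $\varepsilon$, the image of
$L$ in $F_0$ is $L_0$. Choose an $S$-linear endomorphism $\varphi$ of $F$ with
$\pi\varphi=B'(\varepsilon)\pi$. Its reduction modulo $\varepsilon$ differs from
$\varphi_0$ by a linear map $F_0\to L_0$, and this map lifts to a linear map
$F\to L$. After subtracting the lift from $\varphi$, we have
$$\pi\varphi=B'(\varepsilon)\pi,\qquad \varphi\equiv\varphi_0
\pmod{\varepsilon}.$$
In particular $\varphi(L)\subseteq L$, so $\varphi$ acts on
$\widehat Q=F/x^cL$.

The exact sequence
$$0\longrightarrow F/L\stackrel{x^c}{\longrightarrow}\widehat Q
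\longrightarrow F/x^cF\longrightarrow 0$$
shows that $\widehat Q$ is a free $R$-module of rank $d+2c=n$, and that
$x^c\widehat Q\cong Q$. Moreover
$\widehat Q/\varepsilon\widehat Q=F_0/x^cL_0=K^n$. Lift the canonical basis of
$K^n$ to a basis of $\widehat Q$. In it, $x$ and $\varphi$ are represented by
commuting matrices $A(\varepsilon),B(\varepsilon)$ over $R$ with $A(0)=A$ and
$B(0)=B$.

Over the fraction field of $R$, the matrix $A(\varepsilon)$ has at most two
Jordan blocks, because $\widehat Q$ has two generators over $R[x]$. Its index
of nilpotency is $c+d=n-c$, because $x^c\widehat Q\cong Q$. So its type is
$\lambda$, and $(A(\varepsilon),B(\varepsilon))$ satisfies the equations and
the rank conditions which define $\cC_\lambda$. By the Nullstellensatz, every
polynomial over $K$ which vanishes on $\cC_\lambda$ vanishes at
$(A(\varepsilon),B(\varepsilon))$. Setting $\varepsilon=0$, we get
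$(A,B)\in\Lambda_\lambda$.\epf

\section{Proof of the equidimensionality of $\cH_{\leq\lambda}$}
We first show that a nilpotent pair of $\Lambda_\lambda$ is not lost when we
take one step up in the dominance order.

\begin{lemma}\label{step}
Let $|\lambda|=n$ and $1\leq i<j\leq\ell(\lambda)$. Let $\lambda'$ be the
partition obtained by replacing $\lambda_i,\lambda_j$ with
$\lambda_i+1,\lambda_j-1$. Then
$\Lambda_\lambda\cap\cH(n,K)\subseteq\Lambda_{\lambda'}$.
\end{lemma}
\pf Put $\ell=\ell(\lambda)$ and let
$(A_0,B_0)\in\Lambda_\lambda\cap\cH(n,K)$. By Proposition \ref{Y} i) the point
$(A_0,B_0,0)$ lies in $\cY_\lambda$. Let $\cD$ be an irreducible component,
through this point, of the zero set of $\beta_i-\beta_j$ in $\cY_\lambda$. This
function is not identically zero, so $\dim\cD=n^2-1$. As $\Lambda_{\lambda'}$
is closed, it is enough to show that $(A,B)\in\Lambda_{\lambda'}$ for all
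$(A,B,\beta)$ in a dense subset of $\cD$.

By Proposition \ref{Y} iii) the image of $\cD$ in $K^\ell$ has dimension at
least $\ell-1$. It is therefore dense in the hyperplane $\beta_i=\beta_j$. So
the open subset $\cD'$ of $\cD$ on which $\beta_i=\beta_j$ is the only equality
between coordinates of $\beta$ is non-empty. At a point of $\cD'$,
Proposition \ref{Y} ii) gives
\begin{equation}\label{types}
\tau_{\beta_i}(A,B)\leq(\lambda_i,\lambda_j),\qquad
\tau_{\beta_k}(A,B)\leq(\lambda_k)\quad\mbox{for } k\neq i,j.
\end{equation}
By Lemma \ref{sum} ii), for each fixed $\beta$ the points of $\cD'$ at which $A$
has more than $\ell$ Jordan blocks form a set of dimension at most
$n^2-\ell-1$. As $\beta$ varies in the hyperplane, these sets fill a set of
dimension at most $n^2-2$. Hence $A$ has at most $\ell$ Jordan blocks on a
dense subset $\cD''$ of $\cD'$.

At a point of $\cD''$, (\ref{types}) forces $\tau_{\beta_i}(A,B)$ to have
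exactly two parts, and $\tau_{\beta_k}(A,B)=(\lambda_k)$ for $k\neq i,j$. Since
$$\tau_{\beta_i}(A,B)\leq(\lambda_i,\lambda_j)\leq(\lambda_i+1,\lambda_j-1),$$
the restriction of $(A,B-\beta_i)$ to $V_{\beta_i}$ lies in
$\Lambda_{(\lambda_i+1,\lambda_j-1)}$ by Proposition \ref{two}. For $k\neq i,j$
the restriction of $(A,B-\beta_k)$ to $V_{\beta_k}$ lies in
$\cC_{(\lambda_k)}$. Lemma \ref{sum} i) now gives
$(A,B)\in\Lambda_{\lambda'}$.\epf

\begin{theorem}\label{conormal}
Let $|\lambda|=n$. A pair $(A,B)$ of $n\times n$ matrices lies in
$\Lambda_\lambda$ if and only if $A$ is nilpotent, $[A,B]=0$, and $\lambda$ is a
union of partitions $\lambda^b$, indexed by the eigenvalues $b$ of $B$, such
that $\tau_b(A,B)\leq\lambda^b$ for every $b$. In particular
\begin{equation}\label{key}
\Lambda_\lambda\cap\cH(n,K)=\cH_{\leq\lambda}.
\end{equation}
\end{theorem}
\pf The conditions are necessary by Proposition \ref{Y} i) and ii). This gives
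the inclusion $\subseteq$ in (\ref{key}). Conversely, let $(A,B)\in\cH_\mu$ with
$\mu\leq\lambda$. Then $(A,B)\in\Lambda_\mu\cap\cH(n,K)$. Applying Lemma
\ref{step} to each of the steps provided by (D2), we find
$(A,B)\in\Lambda_\lambda$. This proves (\ref{key}) for all $n$ and $\lambda$.

Now let $(A,B)$ satisfy the conditions of the theorem. By (\ref{key}) the
restriction of $(A,B-b)$ to $V_b$ lies in $\Lambda_{\lambda^b}$ for each
eigenvalue $b$. Hence $(A,B)\in\Lambda_\lambda$ by Lemma \ref{sum} i).\epf

\begin{corollary}\label{codim}
Let $\lambda\neq\mu$ be partitions of $n$. Then $\Lambda_\lambda$ and
$\Lambda_\mu$ meet in codimension one if and only if $\lambda=\rho\cup\lambda^1$
and $\mu=\rho\cup\mu^1$, where $\rho$ is a possibly empty partition and
$\lambda^1,\mu^1$ have at most two parts.
\end{corollary}
\pf Consider the set in Lemma \ref{sum} ii) and let the distinct eigenvalues
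$b_1,\ldots,b_s$ vary. We get a set of dimension
$n^2-\sum_k(\ell(\nu^k)-1)$. By Theorem \ref{conormal},
$\Lambda_\lambda\cap\Lambda_\mu$ is a finite union of such sets. Its dimension is
less than $n^2$, since $\Lambda_\lambda\neq\Lambda_\mu$.

One of these sets has dimension $n^2-1$ exactly when one partition, say $\nu^1$,
has two parts and the others have one. If it lies in
$\Lambda_\lambda\cap\Lambda_\mu$, Theorem \ref{conormal} gives the required
decompositions, with $\rho=\nu^2\cup\cdots\cup\nu^s$. Conversely, given the
decompositions, $\lambda^1$ and $\mu^1$ are distinct and comparable, so the
smaller one has two parts. Take it as $\nu^1$, and take the parts of $\rho$ as
$\nu^2,\ldots,\nu^s$.\epf

We come to the main result. For a closed subset $\cX$ of $\cN(n,K)$ stable
under conjugation, put $\cH(\cX)=\{(A,B)\in\cH(n,K):A\in\cX\}$. An
equidimensional variety is \emph{connected in codimension one} if, whenever its
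components are divided into two non-empty families, the two unions meet in
codimension one.

\begin{theorem}\label{main}
Let $K$ be algebraically closed, of any characteristic, and let $n\geq 1$.
\begin{itemize}
\item[a)] For every partition $\lambda$ of $n$, the variety $\cH_{\leq\lambda}$
has pure dimension $n^2-\ell(\lambda)$. Its irreducible components are the
pairwise distinct varieties $\overline{\cH_\mu}$ with $\mu\leq\lambda$ and
$\ell(\mu)=\ell(\lambda)$.
\item[b)] $\cH_{\leq\lambda}$ is connected in codimension one. It is irreducible
if and only if the parts of $\lambda$ differ by at most $1$.
\item[c)] If $|\mu|=n$ and $\mu\neq(n)$, then
$\cH_\mu\subseteq\overline{\cH_{\mu^+}}$.
\item[d)] Let $\cX\subseteq\cN(n,K)$ be closed and stable under conjugation. The
irreducible components of $\cH(\cX)$ are the $\overline{\cH_\mu}$ such that
$O_\mu\subseteq\cX$ and either $\mu=(n)$ or $O_{\mu^+}\not\subseteq\cX$.
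\end{itemize}
\end{theorem}
\pf The first projection of $\overline{\cH_\mu}$ is dense in
$\overline{O_\mu}$. So the varieties $\overline{\cH_\mu}$ are pairwise distinct,
and $\cH_\mu\subseteq\overline{\cH_\nu}$ implies $\mu\leq\nu$.

a) Put $\ell=\ell(\lambda)$. By (\ref{key}) and Proposition \ref{Y} i),
$\cH_{\leq\lambda}\times\{0\}$ is the zero set of the $\ell$ functions
$\beta_1,\ldots,\beta_\ell$ on $\cY_\lambda$, which is irreducible of dimension
$n^2$. By Krull's theorem each component of $\cH_{\leq\lambda}$ has dimension at
least $n^2-\ell$. On the other hand $\cH_{\leq\lambda}$ is the union of the
irreducible varieties $\overline{\cH_\mu}$ with $\mu\leq\lambda$, and these have
dimension $n^2-\ell(\mu)\leq n^2-\ell$. So the components are those for which
equality holds.

b) The criterion for irreducibility follows from a) and (D3). For the first
assertion we use Grothendieck's connectedness theorem
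\cite[Exp.~XIII, Th.~2.1]{Gr}: if $S$ is a complete noetherian local domain of
dimension $d$ and $f_1,\ldots,f_\ell$ lie in its maximal ideal, then the spectrum
of $S/(f_1,\ldots,f_\ell)$ cannot be disconnected by removing a closed subset of
dimension less than $d-\ell-1$.

The set $\cU_\lambda$ is stable under multiplication by non-zero scalars, so
$\cY_\lambda$ is an irreducible cone. Its completed local ring $S$ at the origin
is a domain, because the associated graded ring is the coordinate ring of
$\cY_\lambda$. Every $\overline{\cH_\mu}$ is also a cone, so it contains the
origin. Divide the components of $\cH_{\leq\lambda}$ into two non-empty families.
If the two unions met in dimension less than $n^2-\ell-1$, removing their
intersection would disconnect the spectrum of $S/(\beta_1,\ldots,\beta_\ell)$,
which is impossible.

c) By a), applied to $\mu^+$, the irreducible set $\cH_\mu$ lies in some
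$\overline{\cH_\nu}$ with $\nu\leq\mu^+$ and $\ell(\nu)=\ell(\mu)-1$. Then
$\mu\leq\nu$, so $\mu^+\leq\nu$ by Lemma \ref{plus}. Hence $\nu=\mu^+$.

d) The variety $\cH(\cX)$ is the union of the $\overline{\cH_\mu}$ with
$O_\mu\subseteq\cX$, and its components are the maximal ones among them. If
$\mu\neq(n)$ and $O_{\mu^+}\subseteq\cX$, then $\overline{\cH_\mu}$ is not
maximal, by c). Conversely, suppose that
$\overline{\cH_\mu}\subsetneq\overline{\cH_\nu}$ with $O_\nu\subseteq\cX$. Then
$\mu\leq\nu$, and comparing dimensions gives $\ell(\nu)<\ell(\mu)$. So
$\mu\neq(n)$, and Lemma \ref{plus} gives
$O_{\mu^+}\subseteq\overline{O_\nu}\subseteq\cX$.\epf

\begin{corollary}\label{index}
Let $1\leq m\leq n$ and $k=\lceil n/m\rceil$. The subvariety of $\cH(n,K)$ defined
by $A^m=0$ has pure dimension $n^2-k$. The number of its components is the number
of partitions of $km-n$ into at most $k$ parts. It is irreducible if and only if
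$m$ divides $n$ or $n+1$.
\end{corollary}
\pf This subvariety is $\cH_{\leq\lambda}$ for $\lambda=(m,\ldots,m,n-(k-1)m)$,
which has $k$ parts. Its components correspond to the partitions $\mu$ of $n$ with
$k$ parts, all at most $m$. Since $km-n<m$, the map
$\mu\mapsto(m-\mu_k,\ldots,m-\mu_1)$ is a bijection from these onto the partitions
of $km-n$ into at most $k$ parts. If $k=1$ then $m=n$. If $k\geq 2$, there is just
one such partition exactly when $km-n\leq 1$.\epf

\noindent{\bf Remark 1.} Proposition 4.3 in the arXiv version of \cite{Bas}
concerns the pairs of $\cH(n,K)$ in which $\rank A\geq n-2$ and the index of
nilpotency of $A$ is greater than $n/2+1$ and at most $n-m+3$. It asserts that they
form an irreducible variety for $3\leq m\leq\lceil n/2\rceil$, if $\chr K=0$ or
$\chr K\geq n/2$. For $m\geq 4$ this statement has to be modified, because the locus
is then a union of at least two sets $\cH_{(a,b)}$, all of dimension $n^2-2$. For
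$n=7$ and $m=4$ it is $\cH_{(6,1)}\cup\cH_{(5,2)}$, which is reducible in every
characteristic. Corollary \ref{index} gives the components under any bound on the
index. The irreducibility of $\cH(n,K)$ itself is not in question.

\medskip
\noindent{\bf Remark 2.} Part a) of Theorem \ref{main} does not extend to simple Lie
algebras in general. Let $\mathfrak g$ be a complex simple Lie algebra not of type
$A_r$, $B_2$ or $B_3$. It contains a nilpotent element $e$ which is not regular and
is distinguished, that is, its centralizer consists of nilpotent elements
\cite[Ch.~8]{CM}. Let $\cX$ be the set of non-regular nilpotent elements, which is
the closure of the subregular orbit. Consider the commuting nilpotent pairs $(u,v)$
with $u\in\cX$. Those with $u$ conjugate to $e$ form a set of dimension
$\dim\mathfrak g$. Those with $v$ regular form a non-empty open subset of smaller
dimension, because for such $v$ the set $\cX$ meets the centralizer of $v$ in a
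proper closed subset. So this variety is not equidimensional. For matrices,
equidimensionality can also fail when the Jordan types of both $A$ and $B$ are
bounded, as an example of P. Levy \cite{Le} shows.

\medskip
\noindent{\bf Remark 3.} We have found the least $\nu\neq\mu$ with
$\cH_\mu\subseteq\overline{\cH_\nu}$, but we do not determine all such $\nu$. The
necessary conditions $\mu\leq\nu$ and $\ell(\nu)<\ell(\mu)$ are not sufficient. If
$J$ is a nilpotent Jordan block of order $4$, then $(J^3,J)\in\cH_{(2,1,1)}$. No
polynomial in $J$ is nilpotent of type $(3,1)$, so $B^3=0$ on
$\overline{\cH_{(3,1)}}$, and this variety does not contain $(J^3,J)$.

\medskip
We end with the consequences for Hilbert schemes. Let $P$ be a nonsingular point of
an algebraic surface over $K$, with local coordinates $x,y$. For an $\cO_P$-module
$M$ of finite type, let $\Quot^n(M)$ be the variety of its quotients of length $n$.
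For $\lambda=(n)$, part i) below is Brian\c{c}on's theorem if $r=1$, and is the
theorem of G. Ellingsrud and M. Lehn \cite{EL} for general $r$. For $r=1$ the
loci on which $x$ has a given type are the cells studied by G. Ellingsrud and
S.A. Str{\o}mme \cite{ES}.

\begin{corollary}\label{hilb}
Let $r\geq 1$, $|\lambda|=n$, $1\leq m\leq n$ and $k=\lceil n/m\rceil$.
\begin{itemize}
\item[i)] The closed subset of $\Quot^n(\cO_P^r)$ on which multiplication by $x$ has
type at most $\lambda$ has pure dimension $rn-\ell(\lambda)$. Its components are the
closures of the loci of type $\mu$, for $\mu\leq\lambda$ and
$\ell(\mu)=\ell(\lambda)$.
\item[ii)] $\Quot^n((\cO_P/(x^m))^r)$ has pure dimension $rn-k$, and has one component
for each partition of $km-n$ into at most $k$ parts. In particular
$\Hilb^n(\cO_P/(x^m))$ has pure dimension $n-k$, and it is irreducible if and only if
$m$ divides $n$ or $n+1$.
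\item[iii)] A subscheme of length $n$ of the curve $x^m=0$ in the affine plane lies in
the closure of the set of Cartier divisors of this curve if and only if its length at
every point is divisible by $m$.
\end{itemize}
\end{corollary}
\pf We use the usual description by matrices (see \cite[Ch.~1]{Na} and \cite{Bar}).
A quotient of $\cO_P^r$ of length $n$, together with a basis of it, is the same thing
as a point $(A,B,v_1,\ldots,v_r)$ of $\cH(n,K)\times(K^n)^r$ such that the $v_i$
generate $K^n$ over $K[A,B]$. These points form an open subset, which is the frame
bundle of the tautological vector bundle on $\Quot^n(\cO_P^r)$. This bundle is locally
trivial, with irreducible fibre $\GL(n,K)$ of dimension $n^2$. By Lemma \ref{strata}
the open subset meets every $\cH_\mu\times(K^n)^r$. Hence i) and ii) follow from
Theorem \ref{main} and Corollary \ref{index}.

For iii), let $I$ be an ideal of finite colength of $C=K[x,y]/(x^m)$. Suppose that $I$
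is locally principal. A local generator is then a non-zero-divisor modulo $x$, so
$C/I$ is flat, and hence free, over $K[x]/(x^m)$. Conversely, if $C/I$ is free over
$K[x]/(x^m)$, then $I/xI$ is an ideal of $K[y]$, and $I$ is principal by Nakayama's
lemma. So the Cartier divisors are the subschemes on which $x$ has type
$(m,\ldots,m)$. If $m$ does not divide $n$, no subscheme satisfies either condition
in iii).

Let $n=km$ and $\lambda=(m,\ldots,m)$. As above, the frame bundle over the Hilbert
scheme of the plane consists of the commuting pairs together with a cyclic vector.
Its projection is open, so taking inverse images commutes with taking closures. A
subscheme is therefore a limit of Cartier divisors exactly when its pair $(A,B)$ lies
in $\Lambda_\lambda$. Since $A^m=0$, Theorem \ref{conormal} shows that this happens
exactly when $m$ divides every $\dim V_b$, which is the length of the subscheme at
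the point $(0,b)$.\epf

\end{document}
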